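\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\done}{\hfill $\Box$\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Ambiguity Function of Lin's Sequences via a Twisted Frobenius Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin's ternary sequences of period $q-1=3^n-1$ are known to have ideal two-level autocorrelation. This determines their ambiguity function at Doppler shift zero. We treat all Doppler shifts and prove that the ambiguity function has modulus at most $3\sqrt q$ away from the origin. The constant $3$ is optimal: at every primitive Doppler shift, the normalized moduli follow the Sato--Tate law of $SU(3)$ as $n\to\infty$. We also bound the ambiguity function for the ternary families of Helleseth--Gong and Arasu--Dillon--Player. The bound is $q^{1/2+o(1)}$, uniformly in the family. It holds for every time shift when $n$ is prime, and for all but $q^{o(1)}$ time shifts in general. It cannot be replaced by $C\sqrt q$ with an absolute constant $C$.
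\end{abstract}

\section{Introduction}

A sequence used for radar or synchronization has to be distinguished from copies of itself that are shifted both in time and in frequency. The autocorrelation function measures the effect of time shifts only. The ambiguity function measures both, and it also controls the aperiodic and partial-period correlations \cite{BBW,Gong}.

In 1998, Lin \cite{Lin} conjectured that $Tr(x+x^{2\cdot3^m+1})$ defines an ideal two-level autocorrelation sequence over $\F_q$, $q=3^{2m+1}$. Other ternary families were then found by Helleseth, Kumar and Martinsen \cite{HKM} and by Helleseth and Gong \cite{HG}. Lin's conjecture was proved by Hu, Shao, Gong and Helleseth \cite{HSGH}, and by Arasu, Dillon and Player \cite{ADP}, who placed it in a larger family. Both proofs apply Stickelberger's theorem to a product of Gauss sums.

These results concern Doppler shift zero. For an $m$-sequence, the other values of the ambiguity function are Gauss sums. For a Lin sequence they are hybrid character sums of degree larger than $\sqrt q$, so Weil's bound is trivial. The three-valued spectrum of the exponent $2\cdot 3^m+1$ \cite{DHKM} covers only the trivial multiplicative character. We know of no earlier square-root bound for these ambiguity functions.

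In this paper, we prove the bound $3\sqrt q$ for Lin sequences (Theorem \ref{thm_upper}), and we show that the constant is optimal by finding the limiting distribution (Theorem \ref{thm_ST}). We then give an explicit bound for the larger ternary families (Theorem \ref{thm_family}), and show that no single constant serves for all of them (Theorem \ref{thm_nonuniform}). The method is to regard $x,x^{3^k},x^{3^{2k}},\ldots$ as separate variables. This gives a sum of small degree over the fixed points of a root of the Frobenius map. Such roots were used by Deligne and Lusztig for the Suzuki and Ree groups \cite{DL}, and a similar unfolding is used for partial exponential sums \cite{FW}. The monodromy arguments follow the methods of Deligne and Katz \cite{Deligne,GKM,ESDE}.

Section \ref{sec_pre} collects the tools. Sections \ref{sec_I} and \ref{sec_II} treat the Lin sequences, Section \ref{sec_family} treats the other families, and Section \ref{sec_con} states what remains open.

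\section{Preliminaries}\label{sec_pre}

Let $q=3^n$ with $n\ge3$, $N=q-1$, $\omega=e^{2\pi i/3}$ and $\psi(x)=\omega^{Tr(x)}$. Multiplicative characters vanish at $0$, and $\eta$ is the quadratic character.

\subsection{The Ambiguity Function and Lin's Sequences}

We identify $f:\F_q^*\to\F_3$ with the sequence $s_i=f(\alpha^i)$, where $\alpha$ is a primitive element.

\begin{definition}
For a time shift $t\in\F_q^*$ and a multiplicative character $\chi$ (the Doppler shift), put
$$A_f(t,\chi)=\sum_{x\in\F_q^*}\omega^{f(tx)-f(x)}\chi(x),\qquad
\mathcal A(f)=\max_{(t,\chi)\ne(1,1)}|A_f(t,\chi)|.$$
We call $f$ {\em ideal} if $A_f(t,1)=-1$ for all $t\neq1$.
\end{definition}

Equivalently, $f$ is ideal if $\sum_x\omega^{f(x)}\chi(x)$ has modulus $1$ for $\chi=1$ and modulus $\sqrt q$ otherwise. We always have $A_f(1,\chi)=0$ for $\chi\ne1$. By Parseval's identity, $\mathcal A(f)\ge\sqrt q$ for every ideal $f$.

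\begin{theorem}[\cite{HSGH,ADP}]\label{thm_lin}
Let $n=2m+1$ and $d=2\cdot3^m+1$. Then the Lin sequence $f(x)=Tr(x+x^d)$ is ideal.
\end{theorem}

\subsection{Gauss Sums}

Let $G(\chi)=\sum_x\chi(x)\psi(x)$ and $\pi=\omega-1$. Every character $T$ of order $N$ is the Teichm\"uller character of a prime $\mathcal Q$ above $3$. Let $v$ be the corresponding valuation, with $v(\pi)=1$ and $v(q)=2n$. By Stickelberger's theorem, $g(j)=G(T^{-j})$ has valuation $wt(j)$, the sum of the ternary digits of $j\bmod N$.

\subsection{Twisted Frobenius Maps}

Varieties are taken over $\overline{\F}_3$, and sheaves have coefficients in $\overline{\mathbb Q}_\ell\cong\mathbb C$, $\ell\ne3$. We write $\cL_\psi$ and $\cL_\chi$ for the usual Artin--Schreier and Kummer sheaves.

Let $\theta=3^k$. Suppose that $r,b\geq1$ satisfy
\begin{equation}\label{eq_rb}
rk-b=cn,\qquad \gcd(r,c)=1,\qquad rb\le n.
\end{equation}
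On $(\PP^1)^r$, let $F$ be the map that cubes all coordinates, and let
$$\sigma(x_0,\ldots,x_{r-1})=(x_1,\ldots,x_{r-1},x_0^{3^b}).$$
For $x\in\PP^1(\F_q)$ put $\underline x=(x,x^\theta,\ldots,x^{\theta^{r-1}})$. Arithmetic on points is coordinatewise.

\begin{lemma}\label{lem_unfold}
There is a map $\phi=\sigma^iF^j$, with $i,j\ge0$ and $\gcd(i,r)=1$, such that $\phi^r=F^n$ and the fixed points of $\phi$ are exactly the points $\underline x$.
\end{lemma}

{\bf Proof.} Choose $0\le i<r$ and $c'$ with $c'r-ic=1$, and put $j=c'n-ik$. Then $ib+jr=n$ and $c'b+jc=k$. Hence $j>0$, $\phi^r=F^n$, and $\sigma\phi^c=F^k$ on points. A fixed point $P$ of $\phi$ is therefore $\F_q$-rational with $\sigma P=F^kP$, so $P=\underline x$ for some $x$. Conversely, $\phi(\underline x)=F^{ik+j}(\underline x)=\underline x$. \done

The Lang map $W\mapsto\phi(W)/W$ is a Galois cover of $\Gm^r$ with group $\F_q^*$. So a character $\chi$ defines a rank one sheaf $\underline\cL_\chi$ with an action of $\phi$, whose trace at $\underline x$ is $\chi(x)$. This construction is compatible with homomorphisms that commute with $\phi$. In the same way, $\psi$ defines a sheaf $\underline\cL_\psi$ on $\mathbb A^r$. If $\phi(W)/W=P$, then $F^n(W)/W=P\phi(P)\cdots\phi^{r-1}(P)$. The first coordinate of this identity, and of its additive analogue, gives geometric isomorphisms
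\begin{equation}\label{eq_lang}
\underline\cL_\chi\cong\bigotimes_i\cL_{\chi_i}(x_i),\qquad
\underline\cL_\psi\cong\cL_\psi(x_0+\cdots+x_{r-1}).
\end{equation}
Here each $\chi_i$ is $\chi$ raised to a power of $3$, so it is nontrivial if $\chi$ is.

\begin{lemma}[{\cite[\S11]{DL}, \cite[3.3.4]{Deligne}}]\label{lem_trace}
Let $Y\to X$ be a finite abelian \'etale cover. Let $\phi$ be an endomorphism of the cover which commutes with its group, and such that $\phi^r$ is the Frobenius map over $\F_q$. If $\cL$ is the sheaf attached to a character of the group, then
$$\sum_{P\in X^\phi}\tr(\phi\,|\,\cL_P)=\sum_i(-1)^i\tr(\phi\,|\,H^i_c(X,\cL)).$$
The eigenvalues of $\phi$ on $H^i_c$ are algebraic, and all their conjugates have modulus at most $q^{i/(2r)}$.
\end{lemma}

The formula is the fixed point formula of \cite{DL}, applied to the composites of $\phi$ with the elements of the group. The estimate is Deligne's theorem applied to $\phi^r$.

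\subsection{Facts from \'Etale Cohomology}

\begin{itemize}
\item[(F1)] For a lisse sheaf on a smooth affine variety $U$ of dimension $r$, we have $H_c^i=0$ for $i<r$ and $H^i=0$ for $i>r$. A rank one lisse sheaf of finite order prime to $3$ has the same Euler characteristic as $U$ \cite{Illusie}.
\item[(F2)] The Kloosterman sheaf $Kl_\rho$, attached to $w\mapsto\sum_x\rho(x)\psi(x+w/x)$, is lisse of rank $2$ on $\Gm$. At $0$ it is tame, with characters $\rho$ and $1$. At $\infty$, after the substitution $w=z^2$, it is a sum of tame twists of $\cL_\psi(2z)$ and $\cL_\psi(-2z)$ \cite{GKM}.
\item[(F3)] The Fourier transform on affine space preserves simple perverse sheaves and purity, and its versions with and without compact supports agree \cite{KL}.
\item[(F4)] The geometric monodromy group of a pure lisse sheaf on a smooth connected variety has semisimple identity component \cite[1.3.9, 3.4.1]{Deligne}.
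\item[(F5)] On an affine variety, the sum of the compactly supported Betti numbers of $\cL_\psi(h)\otimes\bigotimes_i\cL_{\chi_i}(h_i)$ is bounded in terms of the number of variables and the number and degrees of the polynomials involved. The bound does not depend on the characters \cite[Theorem 12]{Betti}.
\end{itemize}

\section{The Ambiguity of Lin Sequences: Part I}\label{sec_I}

In this section and the next, $f$ is the Lin sequence, $k=m+1$, $r=2$ and $b=1$. Thus $\theta^2\equiv3$ and $\theta d\equiv2+\theta\pmod N$, and
$$\sigma(x,y)=(y,x^3),\qquad \phi(x,y)=(y^{3^m},x^{3^{m+1}}).$$
For $\chi\ne1$ put
$$S(\mu,\chi)=\sum_{x\in\F_q^*}\chi(x)\psi(\mu x+x^d)=\sum_{x\in\F_q^*}\chi(x)\psi(\mu x+x^{2+\theta}).$$
Since $(2+\theta)(2-\theta)\equiv1\pmod N$, rescaling $x$ gives, for $t\ne1$,
\begin{equation}\label{eq_AS}
|A_f(t,\chi)|=|S(\mu(t),\chi)|,\qquad \mu(t)=(t-1)(t^{2+\theta}-1)^{\theta-2}\ne0.
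\end{equation}

For $M=(\mu_0,\mu_1)$, consider the sheaf
$\mathcal F_M=\underline\cL_\psi(MP+P^2\sigma(P))\otimes\underline\cL_\chi(P)$ on $\Gm^2$. By (\ref{eq_lang}),
$$\mathcal F_M\cong\cL_\psi(\mu_0x+\mu_1y+x^2y+x^3y^2)\otimes\cL_{\chi_0}(x)\otimes\cL_{\chi_1}(y).$$
For $M=\underline\mu$, its traces at the fixed points of $\phi$ add up to $S(\mu,\chi)$.

\begin{lemma}\label{lem_rank}
Let $\chi\ne1$ and $\mu_0\mu_1\ne0$. Then $H_c^i(\Gm^2,\mathcal F_M)=0$ for $i\ne2$, and
$$\dim H_c^2(\Gm^2,\mathcal F_M)=3-\#\{i\in\{0,1\}:\mu_i=1\}.$$
\end{lemma}

{\bf Proof.} Use the coordinates $x$ and $u=xy$. Put $a(u)=u^2+u+\mu_0$ and $\rho=\chi_0\overline{\chi}_1$. Then
$$\mathcal F_M\cong\cL_\psi\big(a(u)x+\mu_1u/x\big)\otimes\cL_\rho(x)\otimes\cL_{\chi_1}(u).$$
The fibres of the projection to $u\in\Gm$ have compactly supported cohomology only in degree $1$. Let $\mathcal K$ be the resulting sheaf on $\Gm$. Its stalks at the zeros of $a$ have dimension $1$. Elsewhere
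$$\mathcal K\cong\cL_{\chi_1}(u)\otimes\cL_{\overline\rho}(a(u))\otimes Kl_\rho(w),\qquad w=\mu_1u\,a(u).$$
By (F2), $\mathcal K$ is tame at $0$ and at the zeros of $a$. Its characters at $0$ are $\chi_0$ and $\chi_1$. Both are nontrivial, so $H^2_c(\Gm,\mathcal K)=0$. Together with (F1), this gives the vanishing for $i\ne2$.

By the Grothendieck--Ogg--Shafarevich formula, the remaining dimension is the number of distinct zeros of $a$ plus $\mathrm{Swan}_\infty(\mathcal K)$. The discriminant of $a$ is $1-\mu_0$. So $a$ has one zero if $\mu_0=1$, and two otherwise.

At $\infty$ put $u=s^2$ and $\mu_1=c^2$. Since $1/2=-1$ in characteristic $3$,
$$\sqrt w=cs^3(1+s^{-2}+\mu_0s^{-4})^{1/2}=c(s^3-s)+O(s^{-1}).$$
Moreover, $\cL_\psi(\pm2c(s^3-s))\cong\cL_\psi(\pm2(c^{1/3}-c)s)$, and $c^{1/3}=c$ exactly when $\mu_1=1$. The Swan conductor in the variable $s$ is thus $0$ if $\mu_1=1$, and $2$ otherwise. Hence $\mathrm{Swan}_\infty(\mathcal K)$ is $0$ or $1$, respectively. \done

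\begin{theorem}\label{thm_upper}
For every odd $n\ge3$, the Lin sequence satisfies $\mathcal A(f)\le3\sqrt q$.
\end{theorem}

{\bf Proof.} For $\chi=1$ use Theorem \ref{thm_lin}. For $\chi\ne1$, Lemmas \ref{lem_trace} and \ref{lem_rank} give $|S(\mu,\chi)|\le3\sqrt q$ for all $\mu\ne0$. Now apply (\ref{eq_AS}). \done

\begin{remark}{\em
The sums $S(1,\chi)$ are the Fourier coefficients of the Lin sequence itself. Among the points $\underline\mu$ with $\mu\neq0$, the dimension in Lemma \ref{lem_rank} drops only at $\mu=1$, and there it is $1$. This gives a geometric reason for the flat spectrum in Theorem \ref{thm_lin}.}
\end{remark}

\begin{corollary}
For a Lin sequence $\{s_i\}$, any $0<\tau<N$, and any set $I$ of at most $N$ consecutive integers,
$$\Big|\sum_{i\in I}\omega^{s_{i+\tau}-s_i}\Big|\le1+3\sqrt q\,\ln N.$$
\end{corollary}

{\bf Proof.} Expand the indicator function of $I$ in characters modulo $N$. The trivial character contributes at most $1$. The other coefficients have total modulus at most $N^{-1}\sum_{j=1}^{N-1}2/|1-e^{2\pi ij/N}|\le\ln N$. \done

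\section{The Ambiguity of Lin Sequences: Part II}\label{sec_II}

We now show that the constant $3$ is optimal. Throughout this section, $\chi$ has order $N$. Let $V=(\mathbb A^1\setminus\{0,1\})^2$.

Since $\chi_0$ and $\chi_1$ are nontrivial, the extension of $\mathcal F_{(0,0)}[2]$ by zero to $\mathbb A^2$ equals its full direct image. It is therefore a pure simple perverse sheaf, and by (F3) so is its Fourier transform. By Lemma \ref{lem_rank}, the restriction of this transform to $\Gm^2$ is a single sheaf placed in degree $-2$. This sheaf is then the direct image of an irreducible lisse sheaf on a dense open set, so it is lisse wherever its stalk has full rank. Thus the spaces $H^2_c(\Gm^2,\mathcal F_M)$ form a pure, geometrically irreducible lisse sheaf $\cG$ of rank $3$ on $V$. Let $\Gamma\subset GL_3$ be its geometric monodromy group.

The family $\mathcal F_M$ is equivariant for the action of $\phi$ on $(P,M)$, so $\phi$ acts on $\cG$. For $\mu\in\F_q\setminus\{0,1\}$, let $\phi_\mu$ be its action on the stalk at $\underline\mu$. After transport to one stalk, all the $\phi_\mu$ lie in a single coset $\Gamma\gamma$, where $\gamma$ normalizes $\Gamma$.

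Let $\cG'$ be defined in the same way from $\overline\psi$ and $\overline\chi$. By (F3), the cup product pairs $\cG$ and $\cG'$ perfectly into $H_c^4(\Gm^2)$, on which $\phi$ acts by its degree $q$. Hence
\begin{equation}\label{eq_dual}
S(\mu,\chi)=\tr\phi_\mu,\qquad\overline{S(\mu,\chi)}=q\tr\phi_\mu^{-1}.
\end{equation}

\begin{lemma}\label{lem_infinite}
The identity component $\Gamma^0$ is $SO_3$ or $SL_3$.
\end{lemma}

{\bf Proof.} Suppose that $\Gamma$ is finite. By Schur's lemma a power of $\gamma$ is scalar, so $\Gamma$ and a scalar multiple of $\gamma$ generate a finite group. By (\ref{eq_dual}), $S(\mu,\chi)\overline{S(\mu',\chi)}/q$ is then an algebraic integer for all $\mu,\mu'\ne0,1$.

Choose $\mathcal Q$ so that $T=\overline\chi$. Since $d$ is not a power of $3$ modulo $N$,
$$S(\mu,\chi)/\pi\equiv\sum_{x\ne0}x^{-1}Tr(\mu x+x^d)=-\mu\pmod{\mathcal Q}.$$
So $v(S(\mu,\chi))=1$ for all $\mu\ne0$. It follows that $v(\overline{S(\mu,\chi)})\ge2n-1$ for $\mu\neq0,1$. This also holds for $\mu=1$, because $|S(1,\chi)|^2=q$. On the other hand,
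$$\sum_{\mu\ne0}\overline{S(\mu,\chi)}\,T^{d+1}(\mu)=\pm G(T^{d+1})G(T^{-1})$$
has valuation $2n-wt(2\cdot3^m+2)+1=2n-3$. This is a contradiction.

By (F4), $\Gamma^0$ is thus a nontrivial semisimple group. By Clifford's theorem, its irreducible constituents on a stalk of $\cG$ have equal dimensions. This dimension cannot be $1$, so $\Gamma^0$ is irreducible. The only connected semisimple irreducible subgroups of $GL_3$ are $SO_3$ and $SL_3$, up to conjugacy. \done

Let $K$ be $SO(3)$ or $SU(3)$ accordingly, and put $I_l=\int_K|\tr g|^{2l}\,dg$, with Haar measure of total mass $1$.

\begin{lemma}\label{lem_moments}
For every integer $l\ge1$, both
$$\sum_{\mu\ne0,1}|S(\mu,\chi)|^{2l}\qquad\mbox{and}\qquad\sum_{t\in\F_q^*}|A_f(t,\chi)|^{2l}$$
equal $I_lq^{l+1}+O_l(q^{l+3/4})$. The implied constant is independent of $n$ and $\chi$. The same estimate holds for all Galois conjugates of the first sum.
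\end{lemma}

{\bf Proof.} We use two dominant maps $h:W\to V$ which commute with $\phi$. The first is the identity of $V$. The second is
$$h(P)=(P-1)\,\sigma(Q)/Q^2,\qquad Q=P^2\sigma(P)-1,$$
on the open set $W\subset\Gm^2$ where $Q\in\Gm^2$ and $h(P)\in V$. It satisfies $h(\underline t)=\underline{\mu(t)}$. It is dominant, since its expansion at the origin begins with $(1-x,1-y)$.

Expanding the power turns $\sum_{P\in W^\phi}|S(h(P),\chi)|^{2l}$ into a sum as in Lemma \ref{lem_trace} on $W\times\Gm^{4l}$. By the K\"unneth formula, the cohomology in degree $4l+i$ is
$$H_c^i\big(W,h^*(\cG\otimes\cG')^{\otimes l}\big).$$
By (\ref{eq_lang}) and (F5), its total dimension is $O_l(1)$. So the degrees with $i\le3$ contribute $O_l(q^{l+3/4})$ in every complex embedding.

For $i=4$ we obtain the coinvariants under the monodromy group of $h^*\cG$. This group has finite index in $\Gamma$, so it contains $\Gamma^0$. By Lemma \ref{lem_infinite}, the normalizer of $\Gamma^0$ in $GL_3$ consists of the scalar multiples of elements of $\Gamma^0$. Scalars act trivially on $\cG\otimes\cG^\vee$. Hence the coinvariants have dimension $I_l$, and $\phi$ acts on this cohomology group as $q^{l+1}$.

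Finally, the case $l=0$ of this argument gives $|W^\phi|=q+O(q^{3/4})$. By Theorem \ref{thm_upper}, the shifts $t$ with $\underline t\notin W$ are absorbed in the error term. \done

\begin{lemma}\label{lem_SL}
If $n$ is large enough, then $\Gamma^0=SL_3$ for every $\chi$ of order $N$.
\end{lemma}

{\bf Proof.} We have $I_2=3$ for $SO(3)$ and $I_2=2$ for $SU(3)$. The characters of order $N$ are Galois conjugate. By the last assertion of Lemma \ref{lem_moments}, they all have the same $I_2$ when $n$ is large.

Let $Z\subset(\F_q^*)^4$ be the set of solutions of
$$x_1+x_2=x_3+x_4,\qquad x_1^d+x_2^d=x_3^d+x_4^d,$$
and put $w=x_1x_2/(x_3x_4)$. Orthogonality and Lemma \ref{lem_moments} give
\begin{equation}\label{eq_four}
\sum_Z\chi(w)=q^{-2}\sum_{A,B\in\F_q}\Big|\sum_x\chi(x)\psi(Ax+Bx^d)\Big|^4=(I_2+o(1))q^2.
\end{equation}
By \cite{DHKM}, $|\sum_{x\in\F_q}\psi(Ax+Bx^d)|^2\le3q$ for $(A,B)\ne(0,0)$. These squares add up to at most $q^3$. Therefore $|Z|\le q^{-2}(q^4+3q\cdot q^3)=4q^2$.

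The solutions with $w=1$ are those with $\{x_1,x_2\}=\{x_3,x_4\}$, and there are $2q^2+O(q)$ of them. The $N^2$ solutions with $x_1+x_2=0$ contribute $0$ to (\ref{eq_four}), because $\chi^2\ne1$. These two sets share $O(q)$ points, so at most $q^2+O(q)$ solutions remain.

If $w$ has order $o>1$, then the mean of $\chi(w)$ over the characters of order $N$ is the mean of the primitive $o$th roots of unity. This is $-1$ for $o=2$, and at most $1/\varphi(o)\le1/2$ for $o>2$. Averaging (\ref{eq_four}) over $\chi$ gives $I_2\le5/2+o(1)$. \done

\begin{theorem}\label{thm_ST}
Let $f$ be the Lin sequence and let $\chi$ have order $N$. For every integer $l\ge1$,
$$\frac1N\sum_{t\in\F_q^*}\Big|\frac{A_f(t,\chi)}{\sqrt q}\Big|^{2l}=\int_{SU(3)}|\tr g|^{2l}\,dg+O_l(q^{-1/4}).$$
In particular, $\mathcal A(f)=(3+o(1))\sqrt q$ as $n\to\infty$.
\end{theorem}

{\bf Proof.} The formula follows from Lemmas \ref{lem_moments} and \ref{lem_SL}. The $2l$th root of the integral tends to $3$ as $l\to\infty$, so $\liminf\mathcal A(f)/\sqrt q\ge3$. Theorem \ref{thm_upper} gives the opposite inequality. \done

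\section{Other Ternary Ideal Sequences}\label{sec_family}

Let $k\geq1$, $\gcd(k,n)=1$ and $\theta=3^k$. We consider three types of functions $\Psi=\omega^f$ on $\F_q^*$, each with a parameter $e\in\{1,2\}$.

\paragraph{Type I ($e=2$).} Here $n$ is odd, $\beta$ is the even solution of $(1+\theta)\beta\equiv2\pmod N$, and
$$\Psi(x)=\frac1{G(\eta)}\sum_{z\in\F_q}\eta(z)\psi(z+xz^\beta).$$

\paragraph{Types II ($e=2$) and III ($e=1$).} Here $k$ is odd in Type II, $n$ is odd in Type III, $\delta=(1+\theta)/e$, and
$$\Psi(x)=\frac{\eta(x)}{G(\eta)}\sum_{z\in\F_q}\psi(z+z^\delta/x).$$

We have $\gcd(\beta,N)=2$ and $\gcd(\delta,N)=2$ in the respective cases. The substitution $z\mapsto-z$ gives $\overline{\Psi(x)}=\Psi(-x)$.

We claim no novelty for these sequences. They come from the Gauss sum factorizations of Arasu, Dillon and Player \cite{ADP}. Up to shift and decimation, Type I with $k=(n+1)/2$ is the Lin sequence \cite{HSGH}, Type II comes from the duals of the Coulter--Matthews bent functions \cite{HHKWX}, and Type III consists of Helleseth--Gong sequences \cite{HG}. We include a short proof of the known fact that they are ideal.

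\begin{lemma}\label{lem_ideal}
In each type, $\Psi=\omega^f$ for an ideal $f:\F_q^*\to\F_3$.
\end{lemma}

{\bf Proof.} Put $\delta=1$ in Type I, and $\beta=1$ in Types II and III. Let $\widehat\Psi(j)=\sum_x\Psi(x)T^{-j}(x)$. Summing over $x$ first gives $\widehat\Psi(0)=-1$, $\widehat\Psi(N/2)=\pm G(\eta)$, and otherwise
$$\widehat\Psi(j)=g(z)g(y)/G(\eta),\qquad z=\delta j\not\equiv0,\quad y=N/2-\beta j\not\equiv0.$$
We claim that $wt(z)+wt(y)>n$. Let $z_i,y_i$ be the digits of $z,y$. Since $ez+(1+\theta)y\equiv0\pmod N$, cyclic carrying turns the nonzero string $(ez_i+y_i+y_{i-k})_i$ into $22\cdots2$. So $e\,wt(z)+2wt(y)\ge2n$, with equality only if every entry is already $2$. This proves the claim for $e=1$.

If $e=2$ and equality holds, then all $y_i$ have the same parity, since $\gcd(k,n)=1$. If they are odd, then $z=0$, which is excluded. So they are even. In Type I this is impossible, because $y$ is odd. In Type II, halving the string gives $z+\delta y\equiv N/2$, whereas $z+\delta y\equiv\delta N/2\equiv0$. The claim follows.

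Thus $v(\widehat\Psi(j))\ge1$ for $j\ne0$. By Fourier inversion, $\Psi(x)\in\mathbb Z[\omega,1/3]$ lies in $\mathbb Z[\omega]$ and is congruent to $1$ modulo $\pi$. Parseval's identity gives $\sum_x|\Psi(x)|^2=N$, so every $\Psi(x)$ is a cube root of unity. The moduli of the $\widehat\Psi(j)$ show that $f$ is ideal. \done

Let $\lambda_\pm$ be the roots of $\lambda^2=e\lambda+1$, and define
$$C_e(r,b)=\lambda_+^r+\lambda_-^r+3^{|b|}-1.$$
The numbers $\lambda_+^r+\lambda_-^r$ are $1,3,4,7,\ldots$ for $e=1$, and $2,6,14,34,\ldots$ for $e=2$.

\begin{lemma}\label{lem_tame}
Let $1\le r<n$, $rk\equiv b\pmod n$ and $r|b|\le n$. Let $\xi,\nu$ be nontrivial characters with $\xi^e\nu^{1+\theta}=1$. For $a,s\in\F_q^*$ put
$$\Sigma(a,s)=\xi(a)\nu(s)+\sum_{x\in\F_q}\xi(ax^e-1)\,\nu(sx^{1+\theta}-1).$$
If $w=a^{1+\theta}s^{-e}$ lies in none of the fields $\F_{3^{\gcd(2l,n)}}$ with $1\le l\le r$, then
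$$|\Sigma(a,s)|\le C_e(r,b)\sqrt q.$$
\end{lemma}

{\bf Proof.} Replacing $(k,\nu,s)$ by $(-k\bmod n,\nu^\theta,s^{1/\theta})$ preserves the sum and replaces $w$ by a conjugate. So we may assume $b>0$. Dividing $r$ and $b$ by a common factor if necessary, we may assume (\ref{eq_rb}).

Put $a_i=a^{\theta^i}$, $s_i=s^{\theta^i}$ and $x_{i+r}=x_i^{3^b}$. In $X=(\PP^1)^r$, for $0\le i<r$, let $E_i$ be the divisor $a_ix_i^e=1$, and let $D_i$ be the closure of $s_ix_ix_{i+1}=1$. The sum of these divisors is ample, so their complement $U$ is affine. On $U\cap\mathbb A^r$ put
$$\cL=\underline\cL_\xi(\underline aP^e-1)\otimes\underline\cL_\nu(\underline sP\sigma(P)-1).$$
The sheaf $\underline\cL_\xi(P^e)\otimes\underline\cL_\nu(P\sigma(P))$ is trivial, since $\xi^e\nu^{1+\theta}=1$. Dividing by it shows that $\cL$ is unramified along each divisor $x_i=\infty$. So $\cL$ extends to a lisse sheaf on $U$, and its trace at $\underline\infty$ is $\xi(a)\nu(s)$. Its traces on $U^\phi$ therefore add up to $\Sigma(a,s)$. By (\ref{eq_lang}), it has nontrivial tame monodromy along every component of every $E_i$ and $D_i$.

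\medskip
{\bf Claim 1.} For $1\le l\le r$, the divisors $E_i,D_i,\ldots,D_{i+l-1},E_{i+l}$ (indices modulo $r$) have no common point.

At a common point, the numbers $u_j=a_jx_j^e$ would satisfy $u_i=u_{i+l}=1$, and $u_ju_{j+1}=w^{\theta^j}$ for $i\le j<i+l$. The alternating product gives $w^{1-\theta+\cdots+(-\theta)^{l-1}}=1$. Hence $w^{\theta^{2l}}=w$, contrary to the hypothesis.

\medskip
{\bf Claim 2.} $H_c^i(U,\cL)=0$ for $i\ne r$.

Let $P\in X\setminus U$. Suppose first that $P$ lies on all the $D_i$. By Claim 1 with $l=r$, it lies on no $E_i$. The divisors $D_0,\ldots,D_{r-2}$ meet transversally in a copy of $\PP^1$. On this line, $D_{r-1}$ has an equation $x_0=\kappa(x_0^{3^b})$ with $\kappa\in PGL_2$, and this equation has $3^b+1$ simple roots. So the boundary has normal crossings at $P$.

Suppose now that $P\notin D_j$. Passing to the coordinates $x_{j+1},\ldots,x_{j+r}$ is a universal homeomorphism, so it does not affect \'etale cohomology. In these coordinates, each $D_i$ through $P$ identifies two consecutive coordinates by an element of $PGL_2$. This divides the coordinates into chains. By Claim 1, each chain has at most one index $i$ with $P\in E_i$. Again we have normal crossings.

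In both cases, the nontrivial local monodromy makes the stalk at $P$ of the full direct image of $\cL$ vanish. Hence $H^i_c(U,\cL)=H^i(U,\cL)$, and Claim 2 follows from (F1).

\medskip
By (F1), $\dim H^r_c(U,\cL)$ is $(-1)^r$ times the Euler characteristic of $U$. We compute it by inclusion--exclusion over the sets
$$D_J=\bigcap_{i\in J}D_i\setminus\bigcup_iE_i,\qquad J\subset\mathbb Z/r\mathbb Z.$$
The full set $J$ gives $3^b+1$ points. A proper subset $J$ divides the cycle of coordinates into $r-|J|$ chains. By Claim 1, $D_J$ is then, up to universal homeomorphism, a product in which a chain of size $l$ contributes $\PP^1$ with $el$ points removed. Therefore
$$\dim H^r_c(U,\cL)=3^b+1+p_r,\qquad p_r=\sum_{J\ \mathrm{proper}}\ \prod_{\mathrm{chains}}(el-2).$$
Put $B(z)=\sum_{l\ge1}(el-2)z^l$. Marking the chain that contains the index $0$ gives
$$\sum_{r\geq1}p_rz^r=\frac{zB'(z)}{1-B(z)},\qquad\mbox{where }\ 1-B(z)=\frac{1-ez-z^2}{(1-z)^2}.$$
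So $p_r=\lambda_+^r+\lambda_-^r-2$, and the dimension is $C_e(r,b)$. Lemma \ref{lem_trace} completes the proof. \done

\begin{theorem}\label{thm_family}
Let $f$ be of Type I, II or III. Let $1\le r<n$, $rk\equiv b\pmod n$ and $r|b|\le n$. Suppose that $t=\pm1$, or that $t^2$ lies in none of the fields $\F_{3^{\gcd(2l,n)}}$ with $1\le l\le r$. Then, for $(t,\chi)\ne(1,1)$,
$$|A_f(t,\chi)|\le C_e(r,b)\sqrt q.$$
In particular, $\mathcal A(f)\le C_e(r,b)\sqrt q$ if $n$ is odd and has no prime factor $\le r$.
\end{theorem}

{\bf Proof.} The cases $t=1$ and $\chi=1$ are clear. For $t=-1$ we have $\Psi(-x)\overline{\Psi(x)}=\Psi(x)$, so $|A_f(-1,\chi)|\le\sqrt q$. Now let $t\ne\pm1$ and $\chi\ne1$. Write $\Psi(tx)\overline{\Psi(x)}$ as a sum over two variables $z,z'$, sum over $x$, and put $z=uz'$.

In Type I this gives
$$A_f(t,\chi)=\frac{G(\chi)}q\sum_{u\ne0}\eta(u)\overline\chi(tu^\beta-1)\sum_{z'\ne0}\overline\chi^\beta(z')\psi(z'(u-1)).$$
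If $\chi=\eta$, the inner sum is $q-1$ for $u=1$ and $-1$ otherwise. The remaining factor is odd in $u$, so $|A_f(t,\eta)|=\sqrt q$. If $\chi\neq\eta$, the inner sum is $G(\overline\chi^\beta)\chi^\beta(u-1)$. Substituting $u=\pm x^{1+\theta}$, so that $u^\beta=x^2$, gives
$$|A_f(t,\chi)|=\tfrac12|\Sigma(t,1)-\Sigma(t,-1)|,\qquad \xi=\overline\chi,\quad\nu=\chi^\beta.$$
Here $w=t^{1+\theta}$ generates the same group as $t^2$, so Lemma \ref{lem_tame} applies.

In Types II and III, put $R(c)=\sum_{z\ne0}\chi^\delta(z)\psi(cz)$. We obtain
$$A_f(t,\chi)=\frac{\eta(t)G(\overline\chi)}q\Big(\overline\chi(t)R(1)+\sum_{u\in\F_q}\chi(u^\delta/t-1)R(u-1)\Big),$$
where the first term comes from $z'=0$. If $\chi=\eta$, then
$\sum_u\eta(u^\delta/t-1)=\sum_u\eta(u^2/t-1)=-\eta(t)$, and again $|A_f(t,\eta)|=\sqrt q$. Otherwise $R(c)=G(\chi^\delta)\overline\chi^\delta(c)$. Take $\xi=\overline\chi^\delta$ and $\nu=\chi$. In Type III we get $|A_f(t,\chi)|=|\Sigma(1,1/t)|$, with $w=t$. In Type II, the substitutions $u=x^2$ and $u=\alpha x^2$ give
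$$|A_f(t,\chi)|=\tfrac12|\Sigma(1,1/t)+\Sigma(\alpha,\alpha^\delta/t)|,$$
with $w=t^2$ in both sums. Lemma \ref{lem_tame} applies in each case.

Under the last hypothesis of the theorem, all the subfields in question equal $\F_3$. Since $n$ is odd, $t^2\in\F_3$ forces $t=\pm1$. \done

\begin{corollary}\label{cor_uniform}
Let $f$ be of Type I, II or III, with any $k$. If $n$ is prime, then
$$\mathcal A(f)\le2\cdot3^{\sqrt n}\sqrt q=q^{1/2+o(1)}.$$
For every $n$, the same bound holds for $|A_f(t,\chi)|$, for all $\chi$ and all but at most $3\cdot9^{\sqrt n}$ values of $t$.
\end{corollary}

{\bf Proof.} By Dirichlet's approximation theorem we can take $r,|b|\le\sqrt n$. Then $C_e(r,b)\le2\cdot3^{\sqrt n}$. At most $2\sum_{l\le r}9^l$ values of $t$ have their square in one of the listed subfields. \done

One might hope for $\mathcal A(f)\le C\sqrt q$ with an absolute constant $C$. This is false, because the constant $C_1(1,k)=3^k$ is optimal.

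\begin{theorem}\label{thm_nonuniform}
Fix $k\ge1$, and let $f$ be of Type III. Then $\limsup\mathcal A(f)/\sqrt q=3^k$ as $n\to\infty$ through the integers prime to $2k$.
\end{theorem}

{\bf Proof.} The upper bound is Theorem \ref{thm_family} with $r=1$ and $b=k$. For the lower bound, put $D=3^k+1$. Fix $n_0>1$ prime to $2k$, and a character $\chi$ of $\F_{3^{n_0}}^*$ of odd order $o>1$. Then $\gcd(o,D)=1$. Extend $\chi$ to larger fields by the norm. The sums
$$\Sigma(1,s)=\sum_{x\in\PP^1\setminus\{1\}}\chi\Big(\frac{sx^D-1}{(x-1)^D}\Big),\qquad s\ne0,1,$$
are, up to sign, the Frobenius traces of a lisse sheaf $\mathcal H$ of rank $D-1$, pure of weight $1$.

Over a field containing the $D$th roots of unity, drop the terms $x=0,\infty$, multiply by a character $\xi(s)$, and sum over $s\neq0$. The result is the product of Jacobi sums $J(\xi,\chi)J(\overline\xi^D,\overline\chi^D)$. By the Hasse--Davenport product formula, for all but $O_k(1)$ characters $\xi$, this is a constant multiple of
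$$\prod_{\rho^D=1,\ \rho\ne1}G(\overline\xi\rho)\big/G(\overline{\xi\chi}\rho).$$
By Fourier inversion, $\Sigma(1,s)$ thus agrees, up to a constant factor and an error $O_k(1)$, with the trace function of a hypergeometric sheaf of type $(D-1,D-1)$. That sheaf is tame and irreducible \cite[8.4.2]{ESDE}. By orthogonality of trace functions, it is geometrically isomorphic to $\mathcal H$. So the monodromy group of $\mathcal H$ is the Zariski closure of the hypergeometric group with parameter sets $\Lambda$ and $\zeta\Lambda$. Here $\Lambda$ is the set of nontrivial $D$th roots of unity, and $\zeta$ has order $o$.

We apply the results of Beukers and Heckman \cite{BH}. The set $\Lambda$ is stable under no nontrivial rotation, so the group is primitive \cite[5.3, 5.8]{BH}. For the conjugate $\zeta=e^{\pi i(o-1)/o}$, the gap of $\Lambda$ around $1$ contains two points of $\zeta\Lambda$. The two sets do not interlace, so the group is infinite \cite[4.8]{BH}. Its determinant has finite order, so it is infinite modulo scalars as well. Its generating pseudo-reflection has determinant $\zeta^{\pm(D-1)}\ne\pm1$. Hence the Zariski closure contains $SL_{D-1}$ \cite[6.5]{BH}.

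Deligne's equidistribution theorem \cite[3.5.3]{Deligne} now gives $\max_s|\Sigma(1,s)|/\sqrt q\to D-1$ as $n\to\infty$ through the multiples of $n_0$. For those $n$ which are prime to $2k$, we have $|\Sigma(1,s)|=|A_f(1/s,\chi)|$. \done

\section{Concluding Remarks}\label{sec_con}

We have extended the theorem on Lin sequences from Doppler shift zero to the whole ambiguity function, with the optimal constant $3$. For the larger ternary families we obtained the exponent $1/2+o(1)$, and we showed that the constant has to depend on the member of the family.

Two questions about these larger families remain open. We have not determined the best constant outside Theorems \ref{thm_ST} and \ref{thm_nonuniform}. In general $C_e(r,b)$ is not optimal, since it equals $8$ for the Lin sequences. Also, when $n$ has small prime factors, Theorem \ref{thm_family} omits the time shifts whose squares lie in small subfields. We do not know whether these shifts are true exceptions.

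\end{document}
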